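\documentclass[10pt,a4paper,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\begin{document}
\title{The Edge Elimination Theorem from a Single Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I. Averbouch, B. Godlin and J.A. Makowsky (2007) determined when a linear
recurrence in the deletion, contraction and extraction of an edge, with
coefficients $w$, $y$ and $z$, defines a multiplicative graph polynomial:
this happens exactly when $z=0$ or $w=1$. They also gave a subset expansion
of the resulting polynomial $\xi(G,x,y,z)$. We derive both directions of the
criterion, and the expansion, from one identity with a proof of a few lines.
For every $w$, a sum over spanning subgraphs satisfies the recurrence with
$z$ replaced by $zw^{d}$, where $d$ counts the edges adjacent to the
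eliminated edge. Sufficiency is then immediate, and necessity is read off
from a graph with two vertices and two edges. For $w=1$ the sum is, in other
variables, the covered components polynomial of M. Trinks (2012). The
argument extends to edge-labeled graphs.
\end{abstract}

\section{Introduction}

Many familiar graph polynomials can be computed by removing one edge at a
time. Examples are the Tutte polynomial in its Potts model form \cite{Sokal},
the matching polynomial, and the bivariate chromatic polynomial of K. Dohmen,
A. P\"onitz and P. Tittmann \cite{DPT}. I. Averbouch, B. Godlin and
J.A. Makowsky \cite{AGM,AGM10} found the most general polynomial of this
kind, by deciding for which coefficients the order of removal is irrelevant.
Our aim is a proof of their theorem in which one formula shows both why the
condition suffices and why it is needed.

Graphs $G=(V,E)$ are finite and may have loops and parallel edges. Two
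distinct edges are \emph{adjacent} if they have a common endpoint. We write
$\oplus$ for disjoint union, $E_1$ for a single vertex without edges, and
$\emptyset$ for the graph without vertices. The bracket $[S]$ is $1$ if the
statement $S$ is true and $0$ otherwise, and $0^0=1$.

\subsection{Edge elimination and confluence}
\label{sec:def}

An edge $e$ can be eliminated in three ways.
\begin{itemize}
\item \emph{Deletion} removes $e$ and gives $G_{-e}$.
\item \emph{Contraction} removes $e$, identifies its endpoints, and gives
$G_{/e}$. For a loop, $G_{/e}=G_{-e}$.
\item \emph{Extraction} removes the one or two endpoints of $e$ with all
their incident edges, and gives $G_{\dagger e}$.
\end{itemize}
Let $w,x,y,z$ be elements of an integral domain $R$, typically a polynomial
ring. The recurrence relation under study is
\begin{equation}\label{rec}
\begin{aligned}
f(G)&=w\,f(G_{-e})+y\,f(G_{/e})+z\,f(G_{\dagger e}),\\
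f(G_1\oplus G_2)&=f(G_1)\,f(G_2),\qquad f(E_1)=x,\qquad f(\emptyset)=1.
\end{aligned}
\end{equation}
These rules suffice to evaluate any graph: eliminate edges until none is
left, then split into single vertices. The recurrence is \emph{confluent} if,
for each graph, all ways of evaluating it give the same result.

Confluence is equivalent to the existence of a \emph{solution}, that is, a
graph invariant $f$ satisfying (\ref{rec}) for all graphs and all edges.
Indeed, if $f$ is a solution, then every evaluation of $G$ returns $f(G)$.
This also shows that there is at most one solution. Conversely, under
confluence the common result obeys each rule, because that rule can be taken
as the first step of an evaluation.

\subsection{The edge elimination theorem}

The following two statements are Theorems 1 and 2 of \cite{AGM}.

\begin{thm}\label{thm:conf}
Let $x$ be an indeterminate or, more generally, any element of $R$ other
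than $1$. Then (\ref{rec}) is confluent exactly when $z=0$ or $w=1$.
\end{thm}

The hypothesis on $x$ is used only for necessity. The numerical value $x=1$
admits one further solution, the constant $1$, and
Proposition~\ref{prop:one} settles that case.

The solution for $w=1$ is the \emph{edge elimination polynomial}
$\xi(G,x,y,z)$. The three examples above are $\xi(G,q,v,0)$, $\xi(G,x,0,y)$
(for loopless $G$) and $\xi(G,x,-1,x-y)$; see \cite{AGM}. For $F\subseteq E$
let $V(F)$ be the set of endpoints of edges in $F$. Let $k(F)$ and
$k_{cov}(F)$ be the numbers of components of $(V,F)$ and of $(V(F),F)$.

\begin{thm}\label{thm:exp}
For every graph $G=(V,E)$,
\begin{equation}\label{exp}
\xi(G,x,y,z)=\sum_{\substack{A,B\subseteq E\\ V(A)\cap V(B)=\emptyset}}
x^{k(A\cup B)-k_{cov}(B)}\;y^{|A|+|B|-k_{cov}(B)}\;z^{k_{cov}(B)}.
\end{equation}
\end{thm}

\subsection{Comparison with earlier proofs}

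\paragraph{The original proof.}
There are three separate arguments in \cite{AGM}. Necessity comes from
eliminating two edges, in both orders, in a graph with two unspecified
subgraphs. Sufficiency rests on interchanging any two reduction steps, a
verification omitted there. Formula (\ref{exp}) is checked by a case analysis
of the pairs $(A,B)$.

\paragraph{Hypergraphs.}
The shortest proof of both theorems known to us is that of J.A. White
\cite{White}, written for hypergraphs. He observes that the expansion makes
the interchange argument unnecessary. We follow this principle, which
A. Sokal \cite[Section 4.3]{Sokal} advocates for the Tutte polynomial. White
verifies the recurrence by sorting the pairs $(A,B)$ into four cases, and
treats $z=0$ by a rescaling. For necessity he attaches a path to an arbitrary
hypergraph, expands two levels deep in both orders, and ends with an
induction on the vertices.

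\paragraph{Equivalent polynomials.}
For $w=1$ there are several other models. M. Trinks \cite{Trinks} counts
spanning subgraphs by edges, components, and components containing an edge.
He proves a recurrence for this \emph{covered components polynomial} by
separating three classes of subgraphs and correcting an overcount, and
recovers $\xi$ by a substitution that divides by $xy$. Further models count
colorings, arbitrary subgraphs or homomorphisms \cite{White,Trinks2,GGN}.
Trinks \cite{Trinks2} traces an equivalent polynomial back to L. Borzacchini
and C. Pulito \cite{BP}.

\paragraph{The present proof.}
We use a sum over spanning subgraphs with one weight for each component, a
device familiar from W.T. Tutte \cite{Tutte} and from S.D. Noble and
D.J.A. Welsh \cite{NW}. At $w=1$ our sum is Trinks's polynomial in other
variables, and the regrouping in Section~\ref{sec:exp} is his, read
backwards.

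What we believe to be new is Lemma~\ref{lem:main}, which gives the exact
recurrence of the sum for \emph{arbitrary} $w$, together with its use for
both directions of Theorem~\ref{thm:conf}. The lemma lifts a one-line
recursion for a sequence in $R$ to all graphs. As a result, the proof of
Theorems~\ref{thm:conf} and~\ref{thm:exp} needs no two-level expansion, no
case analysis of pairs $(A,B)$, no separate construction for $z=0$, and no
change of variables. It uses none of the cited results.

\subsection{Edge labels}

Let $\Lambda$ be a set of labels, let $w_\lambda,y_\lambda,z_\lambda$
($\lambda\in\Lambda$) lie in a field $K$, and let $x$ be an indeterminate.
The \emph{labeled recurrence} is (\ref{rec}) with coefficients
$w_\lambda,y_\lambda,z_\lambda$ whenever the eliminated edge has label
$\lambda$. An edge used as a subscript stands for its label.

\begin{thm}\label{thm:lab}
The labeled recurrence is confluent on all $\Lambda$-labeled graphs exactly
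when one of the following holds:
\begin{itemize}
\item[(i)] $z_\lambda=0$ for all $\lambda$;
\item[(ii)] $w_\lambda=1$ and $y_\lambda z_\mu=y_\mu z_\lambda$ for all
$\lambda,\mu$.
\end{itemize}
In case (ii) one can write $(y_\lambda,z_\lambda)=t_\lambda(y,z)$, and the
solution is (\ref{exp}) with each summand multiplied by
$\prod_{e\in A\cup B}t_e$.
\end{thm}

Sufficiency and the formula are Theorems 4 and 6 of \cite{AGM}, and necessity
is outlined in Section 5 of that paper.

\medskip
Section~\ref{sec:sum} proves the identity. Sections~\ref{sec:conf}
and~\ref{sec:exp} deduce Theorems~\ref{thm:conf} and~\ref{thm:exp}, which
completes the main proof. Sections~\ref{sec:lab} and~\ref{sec:one} are
supplements on labeled graphs and on the value $x=1$, and
Section~\ref{sec:open} poses two questions.

\section{The recurrence relation of a spanning subgraph sum}
\label{sec:sum}

Put $a_0=x$ and $a_m=xy^m+zy^{m-1}$ for $m\ge1$, so that
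\begin{equation}\label{seq}
a_m=y\,a_{m-1}+z\,[m=1]\qquad(m\ge1).
\end{equation}
Give a connected graph with $m$ edges the weight $a_m$, and let $a(H)$ be the
product of the weights of the components of a graph $H$. Define
\[
N(G)=\sum_{F\subseteq E}w^{|E\setminus F|}\,a(V,F).
\]
Then $N(E_1)=x$ and $N(\emptyset)=1$. Also $N(G_1\oplus G_2)=N(G_1)N(G_2)$,
since $F$ is chosen independently in the two parts and each summand factors
accordingly.

\begin{lem}\label{lem:main}
If $e$ is an edge of $G$ adjacent to exactly $d$ edges, then
\begin{equation}\label{main}
N(G)=w\,N(G_{-e})+y\,N(G_{/e})+z\,w^{d}\,N(G_{\dagger e}).
\end{equation}
\end{lem}

\begin{proof}
The sets $F$ with $e\notin F$ contribute $wN(G_{-e})$. Let $H=(V,F)$ with
$e\in F$. Whether or not $e$ is a loop, contracting it takes one edge from
its component, keeps that component connected, and leaves the other
components alone. So (\ref{seq}) gives
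\begin{equation}\label{local}
a(H)=y\,a(H_{/e})
+z\,[\text{no edge of $F$ is adjacent to $e$}]\;a(H_{\dagger e}).
\end{equation}
Multiply by $w^{|E\setminus F|}$ and sum over $F\ni e$. The graph $H_{/e}$
runs once through the spanning subgraphs of $G_{/e}$, and omits as many edges
as $H$ omits from $G$. Where the bracket is $1$, the graph $H_{\dagger e}$
runs once through the spanning subgraphs of $G_{\dagger e}$, and omits $d$
fewer. The sum is therefore $yN(G_{/e})+zw^dN(G_{\dagger e})$.
\end{proof}

\section{The confluence criterion}
\label{sec:conf}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
If $z=0$ or $w=1$, then $zw^d=z$ for all $d$. By Lemma~\ref{lem:main}, $N$ is
a solution of (\ref{rec}).

Conversely, let $f$ be a solution. On edgeless graphs $f=N=x^{|V|}$. Hence
$f=N$ also on graphs with one edge, where $d=0$. Let $L$ be the graph of
Fig.~1, an edge $uv$ with a loop at $v$.
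\begin{center}
\begin{picture}(110,36)(0,0)
\put(10,20){\circle*{4}}
\put(70,20){\circle*{4}}
\put(10,20){\line(1,0){60}}
\put(84,20){\circle{28}}
\put(7,8){$u$}
\put(62,8){$v$}
\end{picture}\\
\textbf{Fig. 1}: The graph $L$.
\end{center}
For either edge $e$ of $L$ we have $d=1$, and each of the three eliminations
leaves at most one edge. Subtracting (\ref{main}) from (\ref{rec}) thus gives
\[
f(L)-N(L)=z(1-w)\,N(L_{\dagger e}).
\]
Extracting $uv$ leaves $\emptyset$, while extracting the loop leaves $E_1$.
So $z(1-w)=z(1-w)x$. As $R$ is a domain and $x\ne1$, we get $z=0$ or $w=1$.
\end{proof}

\section{The subset expansion of $\xi(G,x,y,z)$}
\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For $w=1$ the unique solution is $N$, so $\xi(G)=\sum_{F\subseteq E}a(V,F)$.
In $a(V,F)$, a component with $m\ge1$ edges has the factor $xy^m+zy^{m-1}$.
Multiply out, placing the edges of the component in $A$ if the first term is
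chosen and in $B$ if the second is. Every pair with $A\cup B=F$ and
$V(A)\cap V(B)=\emptyset$ arises exactly once, since the latter condition
says that no component of $(V,F)$ meets both $A$ and $B$. Each of the
$k_{cov}(B)$ components placed in $B$ supplies one $z$, and one $y$ fewer
than its number of edges. Every other component, isolated vertices included,
supplies one $x$, and one $y$ for each edge. The product is the summand of
(\ref{exp}).
\end{proof}

\section{The recurrence relation of a labeled graph}
\label{sec:lab}

\begin{proof}[Proof of Theorem~\ref{thm:lab}]
Under (i) or (ii) the vectors $(y_\lambda,z_\lambda)\in K^2$ are pairwise
linearly dependent, so $(y_\lambda,z_\lambda)=t_\lambda(y,z)$ for suitable
$y,z,t_\lambda\in K$. In the definition of $N$, replace $w^{|E\setminus F|}$
by $\prod_{g\in E\setminus F}w_g\prod_{g\in F}t_g$. Multiplicativity and the
initial values are unaffected. The sets $F\not\ni e$ contribute
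$w_eN(G_{-e})$, and summing (\ref{local}) with the new weights gives
\[
N(G)=w_e\,N(G_{-e})+y_e\,N(G_{/e})
+z_e\Bigl(\prod_{g\text{ adjacent to }e}w_g\Bigr)N(G_{\dagger e}).
\]
The last coefficient equals $z_e$ under either condition, so $N$ is a
solution. In case (ii) the new weight is $\prod_{g\in F}t_g$, and multiplying
out $a(V,F)$ as in Section~\ref{sec:exp} yields the stated formula.

Conversely, assume confluence. In $L$, label $uv$ by $\lambda$ and the loop
by $\mu$. Eliminating $uv$ first, or the loop first, gives respectively
\begin{gather*}
(w_\lambda x+y_\lambda)\bigl((w_\mu+y_\mu)x+z_\mu\bigr)+z_\lambda,\\
(w_\mu+y_\mu)\bigl((w_\lambda x+y_\lambda)x+z_\lambda\bigr)+z_\mu x.
\end{gather*}
Their difference must vanish:
\[
x\,z_\mu(w_\lambda-1)-z_\lambda(w_\mu-1)+y_\lambda z_\mu-y_\mu z_\lambda=0.
\]
The coefficient of $x$ gives $z_\mu(w_\lambda-1)=0$ for all $\lambda,\mu$.
The constant term then gives $y_\lambda z_\mu=y_\mu z_\lambda$. Hence (ii)
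holds as soon as some $z_\mu$ is nonzero.
\end{proof}

\section{The exceptional value $x=1$}
\label{sec:one}

For numerical parameters, the trivial solution $x^{|V|}$ is listed as a third
alternative in \cite{White}. Together with Theorem~\ref{thm:conf}, the next
statement decides confluence for every choice of $w,x,y,z\in R$.

\begin{prop}\label{prop:one}
For $x=1$, the recurrence (\ref{rec}) is confluent exactly when $z=0$, $w=1$
or $w+y+z=1$. In the last case the solution is the constant $1$.
\end{prop}

\begin{proof}
In the first two cases $N$ is a solution, and in the third the constant $1$
is. Conversely, let $p_m$ be the value of a solution on the path with $m$
edges. Then $p_1=w+y+z$ and $p_2=(w+y)p_1+z$, so $p_1^2-p_2=z(p_1-1)$.
Eliminating an end edge or the middle edge of the path with three edges gives
\[
(w+y)p_2+zp_1=p_3=wp_1^2+yp_2+z.
\]
Thus $z(p_1-1)=w(p_1^2-p_2)=wz(p_1-1)$, that is, $z(1-w)(w+y+z-1)=0$.
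\end{proof}

\section{Open questions}
\label{sec:open}

\paragraph{Local coefficients:}
The possibility of coefficients depending on local properties of the edge is
mentioned in \cite{AGM}. Lemma~\ref{lem:main} gives a confluent recurrence of
this kind, although for invertible $w$ its solution is only the rescaling
$w^{|E|}\xi(G,x,y/w,z/w)$.

\begin{question}
Which recurrences are confluent when all three coefficients may depend on the
number of edges adjacent to the eliminated edge?
\end{question}

\paragraph{A single labeled graph:}
Theorem~\ref{thm:lab} concerns all $\Lambda$-labeled graphs at once. On one
given graph, weaker conditions can be enough \cite[Remark 5]{AGM}.

\begin{question}
For a fixed labeled graph, which coefficients make all its evaluations agree?
\end{question}

\end{document}
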